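\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator*{\argmin}{argmin}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{A short proof of efficient and consistent model selection\\ for time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bardet, Kare and Kengne proved that, in a finite family of affine causal time series models containing the true one, penalized quasi-likelihood criteria such as BIC are consistent and attain the smallest expected loss up to $o(1/n)$. This paper gives a short, self-contained proof of their theorem. We first bound the loss by the empirical contrast, at all parameter values at once. The remainder comes from a supremum that is both tight and concentrated around its mean, and therefore has bounded moments. The theorem then follows in a few lines, with no central limit theorem. The assumption on the moments of the inverse Hessian is removed, and the decay exponent required of the Lipschitz coefficients drops from $7/2$ to $3/2$. The same bound yields the companion results, including the inefficiency of AIC.
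\end{abstract}

\section{Introduction}
A criterion for choosing among time series models is usually judged on two counts. It is \emph{consistent} if it finds the true model with probability tending to one. It is \emph{efficient} if the selected estimator has nearly the smallest loss among the candidates. Efficiency in expectation is the harder property to prove, because events of vanishing probability can still contribute to an expected loss of order $1/n$.

We study both properties for the following affine causal processes.

\medskip
\noindent\textbf{Class} $\mathcal{AC}(M,f)$: \emph{the processes $X=(X_t)_{t\in\Z}$ that solve
\begin{equation}\label{AC}
X_t=M(X_{t-1},X_{t-2},\ldots)\,\xi_t+f(X_{t-1},X_{t-2},\ldots),\qquad t\in\Z,
\end{equation}
where the $\xi_t$ are independent and identically distributed, with mean $0$ and variance $1$.}

\medskip
\noindent A constant $M$ and a linear $f$ give the autoregressions, while $f=0$ gives volatility models of ARCH type.

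For autoregressions of infinite order, efficiency was studied by Shibata \cite{Sh} and by Ing and Wei \cite{IW}. For the class \eqref{AC}, consistency was obtained in \cite{BKK20}, and Kengne \cite{K} proved it for general contrasts with deterministic penalties. Bardet, Kare and Kengne \cite{BKK} combined the two properties. Their main theorem (Theorem 4.3; we use the numbering of the arXiv version) says that a large class of possibly random penalties is consistent and attains the minimal expected loss up to $o(1/n)$.

To our knowledge, theirs is the only proof of this theorem. It bounds the $\tau$-dependence coefficients of the process and of the score, and applies a central limit theorem and a moment inequality for weakly dependent sequences. It then derives the asymptotic normality of the estimator in every model, misspecified or not, and bounds its moments by assuming eight moments for the inverse Hessian. Finally it expands an ideal penalty and compares matrix traces. General methods for bounding the moments of estimators also require substantial work. They rely on negative moments of information matrices \cite{FW,CI}, or on polynomial large deviation inequalities, whose hypotheses include rates for the moments of suprema of the contrast and its Hessian \cite{Y11,Y21}.

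The proof given here uses none of these steps. It proceeds as follows.
\begin{enumerate}
\item We bound the loss by the empirical contrast plus a remainder $K_n/n$ that does not depend on the parameter. This one inequality handles misspecification, overfitting and uniform integrability.
\item We bound the moments of $K_n$, a multiple of the square of a supremum, without any maximal inequality. The supremum is tight by Taylor's formula and the ergodic theorem. It stays within $O(1)$ of its mean by Burkholder's inequality. Hence its mean is bounded.
\item We compare the models that contain the true one by monotonicity. In such a model the loss is asymptotically the decrease of the empirical contrast, and a larger model gives a larger decrease.
\end{enumerate}

The ingredients have well-known sources. Concentration of a weighted supremum is a standard tool for empirical risk minimization with independent data \cite{MN}. The closest work in spirit is that of Boucheron and Massart \cite{BM}, on the concentration of the excess empirical risk for bounded contrasts. Locating a mean through a quantile is the usual comparison of mean and median \cite{L}. Lemma \ref{lem:conc} is the Efron--Stein argument \cite{ES} with Wu's coupling \cite{Wu}; see \cite{DF,DoF} for related inequalities for contractive chains. Lemmas \ref{lem:lip} and \ref{lem:basic} reprove classical computations of Bardet and Wintenberger \cite{BW}, and the equivalence in step 3 goes back to Akaike \cite{Ak}. Our contribution is the combination in steps 1 and 2 and the resulting proof.

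Section \ref{sec:frame} sets out the framework. Section \ref{sec:qmle} gives the assumptions and two propositions on the quasi-likelihood. The selection theorems are stated in Section \ref{sec:sel}, and all proofs are in Section \ref{sec:proofs}.

\section{Model selection framework}\label{sec:frame}

\subsection{Finite family of affine causal models}
Let $\Theta\subset\R^d$ be compact and let $\R^\infty$ be the space of finitely supported real sequences. For $\theta\in\Theta$, let $f_\theta:\R^\infty\to\R$ and $M_\theta:\R^\infty\to[0,\infty)$ be known functions. We observe $X_1,\ldots,X_n$ from a process of $\mathcal{AC}(M_{\theta^*},f_{\theta^*})$.

The candidates $m\in\M$ correspond to finitely many distinct linear subspaces $E_m$ of $\R^d$. Model $m$ has dimension $|m|=\dim E_m$ and a nonempty parameter set $\Theta_m=\Theta\cap E_m$. We write $m\subset m'$ when $E_m\subset E_{m'}$. The true model $m^*\in\M$ is the smallest one containing $\theta^*$, so that
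\[
\M^*:=\{m\in\M:\ m^*\subset m\}=\{m\in\M:\ \theta^*\in\Theta_m\}.
\]
The models of $\M^*\setminus\{m^*\}$ are \emph{overfitted}, and those outside $\M^*$ are \emph{misspecified}.

In \cite{BKK}, $\Theta_m$ is identified with $E_m$ and the gradient of the contrast is set to zero at the estimator (see Section 2.1 and the proof of Theorem 3.1 there). Thus $\theta^*$ is treated as an interior point of $\Theta_m$ relative to $E_m$. We need only the weaker condition that there are $\rho>0$ and closed cones $T_m$ such that
\begin{equation}\label{cone}
\theta^*+h\in\Theta_m\iff h\in T_m\qquad\text{for } m\in\M^* \text{ and } \|h\|\le\rho .
\end{equation}
The interior case is $T_m=E_m$. Condition \eqref{cone}, in the spirit of Chernoff \cite{Ch}, also holds at the boundary points of a polyhedral $\Theta$.

Put $\Theta_\M=\bigcup_m\Theta_m$. We decrease $\rho$ so that $\|\theta-\theta^*\|>\rho$ on every misspecified model. Then $\Theta_\M$ contains the segment $[\theta^*,\theta]$ whenever $\theta\in\Theta_\M$ and $\|\theta-\theta^*\|\le\rho$. Taylor's formula will be used only on such segments.

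\subsection{Quasi-maximum likelihood estimation}
For a sequence $y=(y_0,y_1,\ldots)$, the Gaussian contrast is
\[
\gamma(\theta,y)=\frac{\big(y_0-f_\theta(y_1,y_2,\ldots)\big)^2}{M_\theta(y_1,y_2,\ldots)^2}+\log \big(M_\theta(y_1,y_2,\ldots)^2\big).
\]
Let $Y_t=(X_t,X_{t-1},\ldots)$ and $\widehat Y_t=(X_t,\ldots,X_1,0,0,\ldots)$. The risk, the loss and the empirical contrast are
\[
R(\theta)=\E\,\gamma(\theta,Y_0),\qquad \ell(\theta)=R(\theta)-R(\theta^*),\qquad
\widehat\gamma_n(\theta)=\frac1n\sum_{t=1}^n\gamma(\theta,\widehat Y_t).
\]
The quasi-maximum likelihood estimator (QMLE) $\widehat\theta_m$ is any measurable minimizer of $\widehat\gamma_n$ on $\Theta_m$. The usual normalization $\E\xi_0^2=1$ is what makes $\theta^*$ the minimizer of $R$, here as in \cite{BW,BKK}.

\subsection{The penalization procedure}
A penalty is a family of nonnegative random variables $\pen(m)$, $m\in\M$, depending on $n$. The selected model is any measurable choice of
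\[
\widehat m\in\argmin_{m\in\M}\big\{\widehat\gamma_n(\widehat\theta_m)+\pen(m)\big\}.
\]
Equivalently, $\widehat m$ maximizes $D_n(m)-n\pen(m)$, where
\[
D_n(m):=n\big(\widehat\gamma_n(\theta^*)-\widehat\gamma_n(\widehat\theta_m)\big).
\]
For $m\in\M^*$ we have $\theta^*\in\Theta_{m^*}\subset\Theta_m$, and therefore
\begin{equation}\label{mono}
0\le D_n(m^*)\le D_n(m).
\end{equation}

\section{Asymptotic behavior of the QMLE}\label{sec:qmle}

\subsection{Notations and main assumptions}
We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_p$ for the $L^p$ norm, and $\|\cdot\|_{\mathcal K}$ for the supremum of $\|\cdot\|$ over $\theta\in\mathcal K$. The symbol $\partial$ denotes differentiation in $\theta$. The values of $f_\theta$ and $M_\theta$ at $(X_{t-1},X_{t-2},\ldots)$ are $f^t_\theta$ and $M^t_\theta$. Condition $\mathbf A(\Psi,\mathcal K)$ means that $\|\Psi_\theta(0)\|_{\mathcal K}<\infty$ and that, for a summable nonnegative sequence $(\alpha_k(\Psi,\mathcal K))_{k\ge1}$,
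\[
\|\Psi_\theta(x)-\Psi_\theta(x')\|_{\mathcal K}\le\sum_{k\ge1}\alpha_k(\Psi,\mathcal K)\,|x_k-x'_k|\qquad (x,x'\in\R^\infty).
\]
Each assumption below is implied by the one with the same label in \cite{BKK}.

\medskip
\noindent\textbf{Assumption A0}: \emph{$\|\xi_0\|_r<\infty$ for some $r>8$. For each $x$, the functions $f_\theta(x)$ and $M_\theta(x)$ are $\mathcal C^2$ on $\Theta$. Conditions $\mathbf A(f,\{\theta^*\})$ and $\mathbf A(M,\{\theta^*\})$ hold, and}
\[
\kappa:=\sum_{k\ge1}\kappa_k<1,\qquad \kappa_k:=\alpha_k(f,\{\theta^*\})+\|\xi_0\|_r\,\alpha_k(M,\{\theta^*\}).
\]
\textbf{Assumption A1}: \emph{If $\theta\in\Theta$ and $(f^0_\theta,M^0_\theta)=(f^0_{\theta^*},M^0_{\theta^*})$ a.s., then $\theta=\theta^*$.}

\medskip
\noindent\textbf{Assumption A2}: \emph{If $z\in\R^d$ and $z^\top\partial f^0_{\theta^*}=z^\top\partial M^0_{\theta^*}=0$ a.s., then $z=0$.}

\medskip
\noindent\textbf{Assumption A3}: \emph{$\inf\{M_\theta(x):\theta\in\Theta,\ x\in\R^\infty\}>0$.}

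\medskip
\noindent\textbf{Assumption A5}: \emph{Conditions $\mathbf A(\partial^jf,\Theta)$ and $\mathbf A(\partial^jM,\Theta)$ hold for $j=0,1,2$. Moreover $a^{(1)}_k=O(k^{-\delta})$ for some $\delta>3/2$, where for $i=1,2$}
\[
a^{(i)}_0:=1,\qquad a^{(i)}_k:=\sum_{j=0}^i\big(\alpha_k(\partial^jf,\Theta)+\alpha_k(\partial^jM,\Theta)\big)\quad(k\ge1).
\]

These five assumptions are in force from now on. Under \textbf{A0}, Doukhan and Wintenberger \cite[Theorem 3.1 and its proof]{DW} construct a stationary solution of \eqref{AC} with $\|X_0\|_r<\infty$, in which $X_t$ is a fixed measurable function of $(\xi_t,\xi_{t-1},\ldots)$. As in \cite{BKK}, $X$ is this ergodic solution. By \textbf{A5}, the functions $f_\theta$, $M_\theta$ and their derivatives extend, as limits uniform in $\theta$, to all sequences with $\sum_ka_k^{(2)}|x_k|<\infty$. This covers almost every path of $X$.

\begin{remark}
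Assumption \textbf{A4} of \cite{BKK}, which bounds the eighth moment of the inverse empirical Hessian, is not needed. Assumption \textbf{A5} is made there with $\delta>7/2$.
\end{remark}

\subsection{Two results on the loss of $\widehat\theta_m$}
The first proposition is the key to all that follows.

\begin{proposition}\label{prop:key}
There are random variables $K_n\ge0$ with $\sup_n\E K_n^{r/8}<\infty$ such that
\begin{equation}\label{key}
n\,\ell(\theta)\le K_n+4n\big(\widehat\gamma_n(\theta)-\widehat\gamma_n(\theta^*)\big)\qquad\text{for all }\theta\in\Theta_\M .
\end{equation}
\end{proposition}

Since $r>8$, the sequence $(K_n)$ is uniformly integrable. Taking $\theta=\widehat\theta_m$ gives
\begin{equation}\label{dom}
n\,\ell(\widehat\theta_m)+4D_n(m)\le K_n ,
\end{equation}
and both terms on the left are nonnegative when $m\in\M^*$. The second proposition compares $n\,\ell(\widehat\theta_m)$ with $D_n(m)$. It replaces the computation of their limit laws and means in \cite[Lemma 1]{BKK}.

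\begin{proposition}\label{prop:equiv}
For every $m\in\M^*$, $\ \E\big|n\,\ell(\widehat\theta_m)-D_n(m)\big|\to0$.
\end{proposition}

\section{Efficient model selection}\label{sec:sel}
The four theorems carry the same numbers as their counterparts in \cite{BKK}. The first two only require the penalty of the true model to be small.

\begin{theo}\label{th:miss}
Suppose that
\begin{equation}\label{small}
n\,\P\big(\pen(m^*)\ge\varepsilon\big)\to0\qquad\text{for every }\varepsilon>0.
\end{equation}
Then $n\,\P(\widehat m\notin\M^*)\to0$.
\end{theo}

\begin{theo}\label{th:prob}
Suppose that $n\pen(m^*)=O_\P(1)$. Then for every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all large $n$,
\[
\P\Big(\ell(\widehat\theta_{\widehat m})\le\min_{m\in\M}\ell(\widehat\theta_m)+\frac{C_\varepsilon}n\Big)\ge1-\varepsilon .
\]
\end{theo}

We now come to the main theorem. Put $e_n(m)=\pen(m)-\pen(m^*)$.

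\begin{theo}\label{th:main}
Suppose that \eqref{small} holds and that
\begin{equation}\label{large}
n\,e_n(m)\to\infty\ \text{ in probability, for every overfitted } m.
\end{equation}
Then
\begin{equation}\label{cons}
\P(\widehat m=m^*)\to1 .
\end{equation}
Moreover, for all $\varepsilon,\eta>0$ and all large $n$,
\begin{gather}
\P\Big(\ell(\widehat\theta_{\widehat m})\le\ell(\widehat\theta_{m^*})+\frac\eta n\Big)\ge1-\varepsilon,\label{effP}\\
\E\,\ell(\widehat\theta_{\widehat m})\le\min_{m\in\M}\E\,\ell(\widehat\theta_m)+\frac\eta n .\label{effE}
\end{gather}
\end{theo}

In \cite{BKK}, condition \eqref{small} is imposed on every model, and each overfitted model must satisfy $n\,\E e_n(m)\to\infty$ and $n\,\E|e_n(m)-\E e_n(m)|\to0$. These two limits imply \eqref{large} by Markov's inequality, so Theorem \ref{th:main} contains the original statement. It applies to $\pen(m)=\lambda_n|m|/n$ for any positive numbers $\lambda_n\to\infty$ with $\lambda_n=o(n)$, and in particular to BIC.

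Penalties of order $1/n$, such as AIC, behave differently. Let $\Sigma$ be the covariance matrix of $\partial\gamma(\theta^*,Y_0)$.

\begin{theo}\label{th:aic}
Let $\pen(m)=g(m)/n$ for a fixed $g:\M\to[0,\infty)$. Suppose that $\Sigma$ is nonsingular and that $T_{m_1}\ne T_{m^*}$ for some $m_1\in\M^*$. Then $\liminf_n\P(\widehat m\text{ is overfitted})>0$, and there is $c_0>0$ such that, for all large $n$,
\[
\E\,\ell(\widehat\theta_{\widehat m})\ge\min_{m\in\M}\E\,\ell(\widehat\theta_m)+\frac{c_0}n .
\]
\end{theo}

\begin{remark}
Both conditions of Theorem \ref{th:aic} are used in \cite{BKK}, although they are not listed in the statement there. In the interior case, the second only says that an overfitted model exists. The first follows from \textbf{A2} and formula \eqref{deriv} below unless $\xi_0$ takes only two values, since $\xi_0$ and $\xi_0^2-1$ are otherwise linearly independent in $L^2$. It is not automatic: $\Sigma=0$ when $f_\theta=0$ and $\xi_0=\pm1$. Theorems \ref{th:miss}--\ref{th:main} need neither condition.
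\end{remark}

\section{Proofs}\label{sec:proofs}
The letter $C$ denotes constants that do not depend on $n$ or on time indices, and $\F_t=\sigma(\xi_s:s\le t)$. Apart from the existence of $X$ and textbook facts, the main theorem uses two classical results.
\begin{itemize}
\item \emph{The uniform ergodic theorem} \cite[Theorem 2.7]{SM}. If $(\phi_t)$ is a stationary ergodic sequence of random continuous functions from $\Theta$ to a Euclidean space, and $\E\|\phi_0\|_\Theta<\infty$, then $\|n^{-1}\sum_{t=1}^n\phi_t-\E\phi_0\|_\Theta\to0$ a.s.
\item \emph{Burkholder's inequality} \cite{Bu}, combined with Minkowski's. For $p\ge2$ and martingale differences $(Q_j)$, we have $\|\sum_jQ_j\|_p^2\le C_p\sum_j\|Q_j\|_p^2$.
\end{itemize}

\subsection{Proofs of Section \ref{sec:qmle}}
For a function $\phi$ of $\theta$ and $i=1,2$, put $N_i(\phi)=\sum_{j=0}^i\|\partial^j\phi\|_\Theta$.

\begin{lemma}\label{lem:lip}
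Let $U=(U_k)_{k\ge0}$ and $U'=(U'_k)_{k\ge0}$ be random sequences whose coordinates have $L^r$ norm at most $\|X_0\|_r$. For $i=1,2$, we have $N_i(\gamma(\cdot,U))\in L^{r/(i+3)}$ and
\[
\big\|N_i\big(\gamma(\cdot,U)-\gamma(\cdot,U')\big)\big\|_{r/(i+3)}\le C\sum_{k\ge0}a_k^{(i)}\|U_k-U'_k\|_r .
\]
\end{lemma}

\begin{proof}
Put $|y|=\sum_ka_k^{(i)}|y_k|$. Call a \emph{factor} either $y_0-f_\theta$ or a partial derivative of $f_\theta$ or $M_\theta$ of order between $1$ and $i$. By \textbf{A5}, each factor is Lipschitz for $|\cdot|$ and bounded by $C(1+|y|)$, uniformly in $\theta$. By \textbf{A3} and \textbf{A5}, $\log M_\theta$ is Lipschitz too, and the negative powers of $M_\theta$ are Lipschitz and bounded.

The first term of $\gamma$ has two factors, and each differentiation adds at most one. So, apart from the term $2\log M_\theta$, each derivative of $\gamma$ of order $0,\ldots,i$ is a linear combination of products of a negative power of $M_\theta$ and at most $i+2$ factors. Changing the terms of each product one at a time gives
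\[
N_i\big(\gamma(\cdot,y)-\gamma(\cdot,y')\big)\le C\,(1+|y|+|y'|)^{i+2}\,|y-y'| .
\]
The inequalities of H\"older and Minkowski give the stated bound. Integrability follows by taking $U'=0$.
\end{proof}

In particular $\E N_2(\gamma(\cdot,Y_0))<\infty$. By dominated convergence, the functions $\partial^jR=\E\,\partial^j\gamma(\cdot,Y_0)$, $j\le2$, are continuous. Put
\[
\Delta_n=N_2(\widehat\gamma_n-R),\qquad S_n=\sqrt n\,\partial\widehat\gamma_n(\theta^*),\qquad J=\partial^2R(\theta^*).
\]

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item[(i)] $\Delta_n=o_\P(1)$.
\item[(ii)] $S_n=n^{-1/2}\sum_{t=1}^n\partial\gamma(\theta^*,Y_t)+o_\P(1)$, and the summands are square integrable martingale differences. Hence $S_n=O_\P(1)$ and $\partial R(\theta^*)=0$.
\item[(iii)] $J$ is positive definite, and there is $c>0$ such that $\ell(\theta)\ge c\|\theta-\theta^*\|^2$ on $\Theta_\M$.
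\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lem:lip} gives
\[
\E N_i\big(\gamma(\cdot,\widehat Y_t)-\gamma(\cdot,Y_t)\big)\le C\sum_{k\ge t}a_k^{(i)} .
\]
For $i=2$ this bound tends to $0$, and so does its average over $t\le n$. The uniform ergodic theorem, applied to $\partial^j\gamma(\cdot,Y_t)$ for $j\le2$, then gives (i). For $i=1$ the bound is $O(t^{1-\delta})$, whose sum over $t\le n$ is $o(\sqrt n)$. This gives the expansion in (ii).

Let $\zeta=(X_t-f_\theta^t)/M_\theta^t$, $u=\partial f_\theta^t/M_\theta^t$ and $v=\partial M_\theta^t/M_\theta^t$. Since $\partial\zeta=-u-\zeta v$,
\begin{equation}\label{deriv}
\begin{aligned}
\partial\gamma(\theta,Y_t)&=-2\zeta u-2(\zeta^2-1)v,\\
\partial^2\gamma(\theta,Y_t)&=2(u+2\zeta v)(u+\zeta v)^\top-2\zeta\,\partial u-2(\zeta^2-1)\,\partial v .
\end{aligned}
\end{equation}
At $\theta^*$ we have $\zeta=\xi_t$, while $u,v,\partial u,\partial v$ are $\F_{t-1}$-measurable. So $\partial\gamma(\theta^*,Y_t)$ is a martingale difference, and it lies in $L^{r/4}\subset L^2$ by Lemma \ref{lem:lip}. This proves (ii). We also get $J=\E[2uu^\top+4vv^\top]$, which is positive definite by \textbf{A2}.

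Finally, with $q=(M^0_{\theta^*}/M^0_\theta)^2$, conditioning on $\F_{-1}$ gives
\[
\ell(\theta)=\E\Big[\Big(\frac{f^0_{\theta^*}-f^0_\theta}{M^0_\theta}\Big)^2+q-1-\log q\Big].
\]
By \textbf{A1} this is positive for $\theta\ne\theta^*$. Thus $\ell(\theta)/\|\theta-\theta^*\|^2$ is continuous and positive on $\Theta_\M\setminus\{\theta^*\}$. It is bounded away from $0$ near $\theta^*$ by Taylor's formula, and elsewhere by compactness.
\end{proof}

The next lemma shows that every Lipschitz functional of $\widehat\gamma_n$ fluctuates at rate at most $n^{-1/2}$.

\begin{lemma}\label{lem:conc}
Let $\Phi:\mathcal C^1(\Theta)\to\R$ be Lipschitz for the norm $N_1$. Then $W=\Phi(\widehat\gamma_n)$ satisfies $\|W-\E W\|_{r/4}\le C/\sqrt n$.
\end{lemma}

\begin{proof}
Put $p=r/4>2$. By Lemma \ref{lem:lip}, $W\in L^p$. A superscript $(j)$ will indicate that $\xi_j$ is replaced by an independent copy. Then $X^{(j)}$ has the law of $X$, and $\|X_t-X_t^{(j)}\|_r=\beta_{t-j}$ for finite numbers $\beta_s$ that vanish when $s<0$.

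For $s\ge1$, the variables $X_s$ and $X_s^{(0)}$ satisfy \eqref{AC} with the same $\xi_s$, which is independent of both pasts. Hence $\beta_s\le\sum_k\kappa_k\beta_{s-k}$. Summing gives $\sum_{s\le t}\beta_s\le\beta_0+\kappa\sum_{s\le t}\beta_s$ for every $t$, so
\[
B:=\sum_s\beta_s\le\frac{\beta_0}{1-\kappa}<\infty .
\]
Let $w_j=\sum_{s=1}^n\beta_{s-j}$, so that $w_j\le B$ and $\sum_{j\in\Z}w_j=nB$. By Lemma \ref{lem:lip} with $i=1$,
\[
\|W-W^{(j)}\|_p\le\frac Cn\sum_{t=1}^n\sum_{s=1}^{t}a^{(1)}_{t-s}\,\beta_{s-j}\le\frac{C\,w_j}n .
\]
Now put $Q_j=\E[W\,|\,\F_j]-\E[W\,|\,\F_{j-1}]=\E[W-W^{(j)}\,|\,\F_j]$. By backward martingale convergence and Kolmogorov's zero--one law, $W-\E W=\sum_{j\le n}Q_j$ in $L^p$. The inequalities of Burkholder and Jensen give
\[
\|W-\E W\|_p^2\le C\sum_{j\le n}\|W-W^{(j)}\|_p^2\le\frac C{n^2}\sum_jw_j^2\le\frac{CB^2}n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
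Write $h=\theta-\theta^*$ and $x_+=\max(x,0)$. Define
\[
\Phi(\phi)=\sup_{\theta\in\Theta_\M\setminus\{\theta^*\}}\frac{\big(\tfrac12\ell(\theta)-\phi(\theta)+\phi(\theta^*)\big)_+}{\|h\|},\qquad V_n=\sqrt n\,\Phi(\widehat\gamma_n),
\]
where an empty supremum is $0$.

\smallskip
\noindent\textbf{1. $V_n$ is concentrated.} For $\phi\in\mathcal C^1(\Theta)$ and $\theta\in\Theta_\M$,
\[
|\phi(\theta)-\phi(\theta^*)|\le(1+2/\rho)\,N_1(\phi)\,\|h\| .
\]
This follows from the mean value theorem if $\|h\|\le\rho$, and from the bound $2\|\phi\|_\Theta$ otherwise. So $\Phi$ is finite and Lipschitz for $N_1$. Lemma \ref{lem:conc} gives $\|V_n-\E V_n\|_{r/4}\le C$.

\smallskip
\noindent\textbf{2. $V_n$ is tight.} Let $\nu=\widehat\gamma_n-R$, so that $\partial\nu(\theta^*)=S_n/\sqrt n$. The numerator in $\Phi(\widehat\gamma_n)$ is the positive part of $\nu(\theta^*)-\nu(\theta)-\frac12\ell(\theta)$. By Taylor's formula and Lemma \ref{lem:basic}(iii),
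\[
\nu(\theta^*)-\nu(\theta)-\tfrac12\ell(\theta)\le
\begin{cases}
\|S_n\|\,\|h\|/\sqrt n+\frac12(\Delta_n-c)\|h\|^2&\text{if }\|h\|\le\rho,\\[2pt]
2\Delta_n-\frac12c\rho^2&\text{if }\|h\|>\rho .
\end{cases}
\]
Thus $V_n\le\|S_n\|$ as soon as $\Delta_n\le c\min(1,\rho^2/4)$. By Lemma \ref{lem:basic}(i) and (ii), $V_n=O_\P(1)$.

\smallskip
\noindent\textbf{3. Conclusion.} The deterministic sequence $\E V_n=V_n-(V_n-\E V_n)$ is $O_\P(1)$ by steps 1 and 2, so it is bounded. Step 1 then gives $\sup_n\|V_n\|_{r/4}<\infty$. By the definition of $V_n$ and Lemma \ref{lem:basic}(iii), every $\theta\in\Theta_\M$ satisfies
\[
\tfrac12n\,\ell(\theta)-n\big(\widehat\gamma_n(\theta)-\widehat\gamma_n(\theta^*)\big)\le V_n\sqrt n\,\|h\|\le V_n\sqrt{n\,\ell(\theta)/c}\le\tfrac14n\,\ell(\theta)+V_n^2/c .
\]
This is \eqref{key} with $K_n=4V_n^2/c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:equiv}]
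Let $h=\widehat\theta_m-\theta^*$. By \eqref{dom} and Lemma \ref{lem:basic}(iii), $n\|h\|^2\le K_n/c=O_\P(1)$. So $\|h\|<\rho$ with probability tending to one. On this event, \eqref{cone} shows that $\theta^*+sh\in\Theta_m$ for $s\in[0,1]$ and for $s$ slightly larger than $1$. Hence $s\mapsto\widehat\gamma_n(\theta^*+sh)$ has zero derivative at $s=1$. The function $s\mapsto R(\theta^*+sh)$ has zero derivative at $s=0$. Expanding each function at its critical point gives $\theta',\theta''\in[\theta^*,\widehat\theta_m]$ with
\[
D_n(m)=\frac n2\,h^\top\partial^2\widehat\gamma_n(\theta')\,h,\qquad n\,\ell(\widehat\theta_m)=\frac n2\,h^\top\partial^2R(\theta'')\,h .
\]
Both matrices equal $J+o_\P(1)$, by Lemma \ref{lem:basic}(i) and the continuity of $\partial^2R$. Therefore $|n\,\ell(\widehat\theta_m)-D_n(m)|=o_\P(1)$. By \eqref{dom} this quantity is at most $K_n$, which is uniformly integrable, so the convergence holds in $L^1$.
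\end{proof}

\subsection{Proofs of Section \ref{sec:sel}}
By Lemma \ref{lem:basic}(iii) and the choice of $\rho$, we have $\ell\ge\ell_0:=c\rho^2>0$ on every misspecified model.

\begin{proof}[Proof of Theorems \ref{th:miss} and \ref{th:prob}]
Since penalties are nonnegative, the definition of $\widehat m$ gives $\widehat\gamma_n(\widehat\theta_{\widehat m})\le\widehat\gamma_n(\theta^*)+\pen(m^*)$. So \eqref{key} yields
\[
n\,\ell(\widehat\theta_{\widehat m})\le K_n+4n\pen(m^*).
\]
As $K_n=O_\P(1)$ and $\ell\ge0$, Theorem \ref{th:prob} follows. The same bound gives
\[
n\,\P(\widehat m\notin\M^*)\le n\,\P(K_n\ge n\ell_0/2)+n\,\P\big(\pen(m^*)\ge\ell_0/8\big).
\]
The first term is $O(n^{1-r/8})=o(1)$ by Markov's inequality, and the second tends to $0$ by \eqref{small}. This proves Theorem \ref{th:miss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
If an overfitted $m$ is selected, then $n\,e_n(m)\le D_n(m)-D_n(m^*)\le K_n$ by \eqref{mono} and \eqref{dom}. By \eqref{large}, the probability of this event tends to $0$. Together with Theorem \ref{th:miss}, this proves \eqref{cons}, and \eqref{effP} follows at once.

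Next, \eqref{dom} gives
\[
n\,\ell(\widehat\theta_{\widehat m})\le n\,\ell(\widehat\theta_{m^*})+K_n\mathbf 1_{\{\widehat m\ne m^*\}}+n\,\|\ell\|_\Theta\,\mathbf 1_{\{\widehat m\notin\M^*\}} .
\]
The expectation of the second term tends to $0$ by \eqref{cons} and uniform integrability. That of the third tends to $0$ by Theorem \ref{th:miss}. Since $\M$ is finite, \eqref{effE} will follow once we know that
\[
n\,\E\,\ell(\widehat\theta_{m^*})\le n\,\E\,\ell(\widehat\theta_m)+o(1)\qquad\text{for each }m\in\M .
\]
For $m\in\M^*$, this is \eqref{mono} combined with Proposition \ref{prop:equiv}. For $m\notin\M^*$, the left side is at most $\E K_n\le C$, while $n\,\E\,\ell(\widehat\theta_m)\ge n\ell_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:aic}]
Only this proof uses a central limit theorem: for stationary ergodic martingale differences with covariance matrix $\Sigma$, the sum of $n$ terms divided by $\sqrt n$ converges in law to $\mathcal N(0,\Sigma)$ \cite{Bi}. By Lemma \ref{lem:basic}(ii), $Z_n=-J^{-1}S_n$ therefore has a nondegenerate Gaussian limit.

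Put $\|z\|_J^2=\frac12z^\top Jz$. If $z_n=O_\P(1)$ and $\theta^*+z_n/\sqrt n\in\Theta_\M$, then Taylor's formula and Lemma \ref{lem:basic}(i) give
\begin{equation}\label{quad}
n\big(\widehat\gamma_n(\theta^*+z_n/\sqrt n)-\widehat\gamma_n(\theta^*)\big)=\|z_n-Z_n\|_J^2-\|Z_n\|_J^2+o_\P(1).
\end{equation}
Since $T_{m^*}\subsetneq T_{m_1}$ are closed cones, we can choose $b\in T_{m_1}$ with $\inf_{z\in T_{m^*}}\|z-b\|_J^2>g(m_1)+2$. Apply \eqref{quad} to $z_n=b$, which gives a point of $\Theta_{m_1}$ for large $n$. Apply it also to $z_n=\sqrt n(\widehat\theta_{m^*}-\theta^*)$, which is $O_\P(1)$ and lies in $T_{m^*}$ with probability tending to one. We obtain
\[
D_n(m_1)-D_n(m^*)\ge\psi(Z_n)+o_\P(1),\qquad \psi(x):=\inf_{z\in T_{m^*}}\|z-x\|_J^2-\|b-x\|_J^2 .
\]
The open set $\{\psi>g(m_1)+2\}$ contains $b$, so it has positive mass under the limit law of $Z_n$. Hence the events $A_n=\{D_n(m_1)-D_n(m^*)\ge g(m_1)+1\}$ satisfy $\liminf_n\P(A_n)>0$.

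On $A_n$ we have $D_n(\widehat m)\ge D_n(m_1)-g(m_1)\ge D_n(m^*)+1$, so $\widehat m\ne m^*$. By Theorem \ref{th:miss}, the event $G_n=\{\widehat m\in\M^*\}$ has probability tending to one. This proves the first assertion.

With \eqref{mono}, we also get $D_n(\widehat m)\ge D_n(m^*)+\mathbf 1_{A_n}$ on $G_n$. Proposition \ref{prop:equiv} and the uniform integrability of $D_n(m^*)$ now give
\begin{align*}
n\,\E\,\ell(\widehat\theta_{\widehat m})&\ge\E\big[D_n(\widehat m)\mathbf 1_{G_n}\big]+o(1)\\
&\ge\E D_n(m^*)+\P(A_n)+o(1)=n\,\E\,\ell(\widehat\theta_{m^*})+\P(A_n)+o(1).
\end{align*}
The second assertion follows with $c_0=\frac12\liminf_n\P(A_n)$.
\end{proof}

\end{document}
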